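\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cR}{\mathcal R}
\newcommand{\cP}{\mathcal P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cU}{\mathcal U}
\newcommand{\cK}{\mathcal K}
\DeclareMathOperator{\dist}{dist}

\title[The stability threshold in fKdV]{The sharp stability threshold for solitary waves of the fractional generalized KdV equation in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the orbital stability of the ground state solitary waves of
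$$\partial_tu-\partial_{x_1}D^\alpha u+\tfrac1m\partial_{x_1}(|u|^{m-1}u)=0,\qquad x\in\R^d,$$
for every $d\ge1$, every $0<\alpha\le2$ and every real energy-subcritical power $m>1$. They are stable if and only if $m<1+\frac{2\alpha}{d}$. In the $L^2$-critical and supercritical cases, every solution whose action is below that of the ground state leaves a fixed neighborhood of the soliton orbit. No well-posedness assumption is made, and no decay or symmetry of the data is needed.

In the critical case we also find the law by which the soliton moves away. It shows that arbitrarily small perturbations of the ground state concentrate at arbitrarily small scales.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the fractional generalized KdV (fKdV) equation
\begin{equation}\label{fKdV}
\partial_tu-\partial_{x_1}D^\alpha u+\partial_{x_1}f(u)=0,\qquad x=(x_1,x')\in\R\times\R^{d-1},\quad 0<\alpha\le2 .
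\end{equation}
Here $u$ is real-valued, $D^\alpha$ has symbol $|\xi|^\alpha$, and $f(u)=\frac1m|u|^{m-1}u$. For integer $m$ one may take $f(u)=\frac1mu^m$ instead, with no change in what follows. The family contains the generalized KdV, Benjamin--Ono and Zakharov--Kuznetsov (ZK) equations, and the Shrira equation ($d=m=2$, $\alpha=1$). Throughout, $m$ is a real number with
$$
1<m<m_*,\qquad m_*=\frac{d+\alpha}{d-\alpha}\ \text{ if }\alpha<d,\qquad m_*=\infty\ \text{ if }\alpha\ge d .
$$

With $F(u)=\int_0^uf$, the mass and the energy
$$
M[u]=\frac12\int u^2,\qquad E[u]=\frac12\int|D^{\frac\alpha2}u|^2-\int F(u)
$$
are formally conserved. We write $W_c=E+cM$ for the action and $W=W_1$. The scaling of \eqref{fKdV} preserves $\dot H^{s_*}$, where $s_*=\frac d2-\frac\alpha{m-1}$. The equation is $L^2$-subcritical, critical or supercritical according as $m$ is less than, equal to or greater than $1+\frac{2\alpha}d$.

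For most values of $(d,\alpha,m)$, well-posedness in the energy space $X=H^{\frac\alpha2}(\R^d)$ is not known. We therefore use a class of solutions in which existence always holds, and prove our results for every member of the class.

\begin{definition}\label{D:sol}
A \emph{solution} on $[0,T)$ with datum $u_0\in X$ is a distributional solution $u\in L^\infty_{loc}([0,T);X)\cap C([0,T);L^2)$ of \eqref{fKdV} such that $u(0)=u_0$ and
$$M[u(t)]=M[u_0],\qquad E[u(t)]\le E[u_0]\qquad\text{for all }t\in[0,T).$$
It is \emph{maximal} if $T=\infty$ or $\limsup_{t\to T}\|u(t)\|_X=\infty$.
\end{definition}

\begin{proposition}\label{P:exist}
Every $u_0\in X$ is the datum of at least one maximal solution.
\end{proposition}

This is a compactness result of a standard kind (compare \cite{GV,KMR} for $d=1$), and it is proved in the Appendix. The solutions given by the usual local theories, which conserve $M$ and $E$, satisfy Definition \ref{D:sol}. Negative times are covered by the symmetry $(t,x_1)\mapsto(-t,-x_1)$.

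The solitary waves are $Q_c(x_1-ct,x')$, $c>0$, where $Q_c(x)=c^{\frac1{m-1}}Q(c^{\frac1\alpha}x)$ and $Q$ is the positive radial ground state of
$$D^\alpha Q+Q-f(Q)=0 .$$
By scaling, it suffices to study $c=1$. Let $U_\omega=\{v\in X:\inf_{a\in\R^d}\|v-Q(\cdot-a)\|_X\le\omega\}$.

\begin{definition}
$Q$ is \emph{orbitally stable} if for each $\omega>0$ there is $\delta>0$ such that every maximal solution with $u_0\in U_\delta$ is global and stays in $U_\omega$. Otherwise $Q$ is \emph{unstable}.
\end{definition}

The closest earlier work is that of Ria\~no and Roudenko \cite{RR}. For $\alpha<2$ they proved stability in the subcritical case, on the lifespan of regular solutions. They proved instability when $m$ is a supercritical \emph{integer} and $\alpha>1-\frac d2$, and asked about non-integer powers. Supercritical instability for other ranges of parameters goes back to \cite{BSS,SS,dB}; see also \cite{FHR1}. For $d=1$, $m=2$ and $\frac13<\alpha<\frac12$, linear instability is proved in \cite{KS,An}; nonlinear instability for $\frac13<\alpha\le\frac12$ is discussed as an expected result in \cite{LPS}.

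The critical case is more delicate, since it is degenerate: $M[Q_c]$ does not depend on $c$. The cases of instability known to us are the following.
\begin{itemize}
\item $d=1$, $\alpha=2$: Martel and Merle \cite{MM}, with the blow-up dynamics in \cite{MMR}.
\item $d=1$, $\alpha$ close to $2$: Kenig, Martel and Robbiano \cite{KMR}, through blow-up.
\item $d=1$, $\alpha=1$: Martel and Pilod \cite{MP}, through a minimal mass blow-up solution.
\item $d=2$, $\alpha=2$: Farah, Holmer and Roudenko \cite{FHR2}, with blow-up in \cite{FHRY,CLY,BGMY}.
\item $d=2$, $\alpha=1$: M\'endez and Ria\~no \cite{MR}, assuming well-posedness in $H^{1/2}$.
\end{itemize}
The critical ZK equation in dimension three is studied formally and numerically in \cite{KRS}.

Our first theorem covers the whole range of parameters.

\begin{theorem}\label{T:main}
Let $d\ge1$, $0<\alpha\le2$ and $1<m<m_*$. Then $Q$ is orbitally stable if and only if $m<1+\frac{2\alpha}d$. More precisely, there are $\omega,C>0$, depending only on $d,\alpha,m$, with the following properties.
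\begin{itemize}
\item[(a)] If $m<1+\frac{2\alpha}d$ and $\|u_0-Q\|_X\le\omega$, then every maximal solution is global and
$$\sup_{t\ge0}\inf_{a\in\R^d}\|u(t)-Q(\cdot-a)\|_X\le C\|u_0-Q\|_X .$$
\item[(b)] If $m\ge1+\frac{2\alpha}d$ and $\nu:=W[Q]-W[u_0]>0$, then no solution stays in $U_\omega$ on an interval $[0,T]$ with $T>C\nu^{-3/2}$. In particular, every maximal solution with datum $u_0$ leaves $U_\omega$.
\end{itemize}
\end{theorem}

\begin{remark}
Since $\frac{d}{ds}W[sQ]=(s-s^m)\int Qf(Q)$, part (b) applies to $u_0=sQ$ for all positive $s\ne1$. This gives the instability. It also applies to the data used in \cite{RR}. Part (a) is classical in substance \cite{Sh,GSS,BSS,RR}; we include a short proof that is valid for our class of solutions.
\end{remark}

In the critical case we can follow the solution far beyond $U_\omega$. Write $\bar g(x')=\int_\R g(x_1,x')\,dx_1$, and let $D_\perp^\alpha$ have symbol $|\xi'|^\alpha$. Put
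\begin{equation}\label{constants}
h=\frac1\alpha\Big(\frac d2Q+x\cdot\nabla Q\Big),\quad
\theta=\frac{((1+D_\perp^\alpha)^{-1}\bar h,\bar h)}{\|\bar h\|^2},\quad
k=1+\frac1\alpha-\theta,\quad \tau_*=\frac{\|\bar h\|^2}{2k},
\end{equation}
with norm and scalar product in $L^2(\R^{d-1})$. We have $\bar h\ne0$, because $\int h=-\frac d{2\alpha}\int Q$, and $0<\theta\le1$. If $d=1$, then $\bar h$ is a number, $D^\alpha_\perp=0$, $\theta=1$ and $\tau_*=(\int Q)^2/(8\alpha)$.

\begin{theorem}\label{T:law}
Let $d\ge1$, $0<\alpha\le2$, $m=1+\frac{2\alpha}d$ and $\iota\in\{1,-1\}$. Let $u_n$ be maximal solutions with
$$M[u_n(0)]=M[Q]+\iota\delta_n,\qquad \delta_n\to0^+,\qquad \|u_n(0)-Q\|_X=o(\delta_n^{1/2}).$$
Set $c_\iota(\tau)=(1-\iota\tau/\tau_*)^{-1/k}$, and fix $\tau_1>0$, with $\tau_1<\tau_*$ if $\iota=1$. Then $u_n$ is defined on $[0,\tau_1/\delta_n]$ for large $n$, and
$$
\lim_{n\to\infty}\ \sup_{0\le\tau\le\tau_1}\ \inf_{a\in\R^d}\big\|u_n(\tau/\delta_n)-Q_{c_\iota(\tau)}(\cdot-a)\big\|_X=0 .
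$$
In particular, for any maximal solutions $u^{s}$ with data $sQ$, we have $\sup_t\|u^s(t)\|_X\to\infty$ as $s\to1^+$.
\end{theorem}

\begin{remark}
For $\alpha=2$ the law $c_\iota$ agrees with the one proved in \cite{MMR} for $d=1$ and in \cite{CLY} for $d=2$, and with the one derived formally for all $d$ in \cite{KRS}. The constant called $\theta$ in \cite{CLY,KRS} is twice ours. We do \emph{not} prove that a single solution blows up, because $\tau_1$ is fixed before $n\to\infty$. For $\alpha=2$ and $d\le2$, the papers \cite{MMR,CLY} do prove this. They use a spectral property of a virial operator, which is not known for general $(d,\alpha)$.
\end{remark}

As in \cite{BSS,MM,RR}, instability comes from testing the equation against an $x_1$-primitive of the scaling direction $h$. This primitive is not in $L^2$, and in the critical case the scale of the soliton must be modulated, so a fixed truncation produces errors that are too large. The proofs in \cite{MM,FHR2,MR} control these errors by decay of the solution to the right of the soliton. We use instead an approximate primitive obtained from an elliptic problem in the variables $(t,x_1)$. Its error is a trace norm, of $\dot H^{1/2}$ type in time, of the modulation parameters. The divergence form of \eqref{fKdV} bounds that norm by the $L^2$ size of the remainder. The argument tests the equation only against smooth functions, which is why it applies to weak solutions. For Theorem \ref{T:law} we combine it with a relative energy argument, in the spirit of weak--strong uniqueness \cite{Da}.

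Section \ref{S:Q} collects the properties of $Q$. Section \ref{S:stab} contains the modulation theory and the proof of stability. The virial-type estimate is proved in Section \ref{S:virial}, and instability in Section \ref{S:inst}. Section \ref{S:law} proves Theorem \ref{T:law}.

\medskip
\noindent{\bf Notation.} We write $\partial_j=\partial_{x_j}$ and $\langle x\rangle=(1+|x|^2)^{1/2}$. The symbol $\|\cdot\|$ is the $L^2$ norm, $(\cdot,\cdot)$ is the spatial $L^2$ pairing, and $\widehat g(\xi)=\int e^{-ix\cdot\xi}g\,dx$. We set $\|v\|_X^2=\|v\|^2+\|D^{\frac\alpha2}v\|^2$, $X^*=H^{-\frac\alpha2}$, $Y=L^2\cap L^{m+1}$ and $\bar m=\min\{m,2\}$. Since $m<m_*$, we have $H^s\subset Y$ for some $s<\frac\alpha2$. By interpolation, every solution is therefore continuous in $Y$. Speeds $c$ always range in a compact subinterval of $(0,\infty)$, and implicit constants may depend on it and on $d,\alpha,m$. If $d=1$, the variables $x',\xi',y$ are absent.

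\section{Preliminaries on the ground state}\label{S:Q}

We use the following results. For $\alpha<2$ they are in \cite{FL,FLS} (see \cite[Proposition 3.1, Theorem 3, Lemma C.1]{FLS}), and for $\alpha=2$ they are classical \cite{We,Kw}.

\begin{proposition}\label{P:Q}
The ground state $Q$ is smooth, positive and radial. The operator $L=D^\alpha+1-Q^{m-1}$ has Morse index one, and its kernel is spanned by $\partial_1Q,\dots,\partial_dQ$. If $\alpha=2$, then $Q$ decays exponentially. If $\alpha<2$, then $Q\sim\langle x\rangle^{-d-\alpha}$, and the kernel of $(1+D^\alpha)^{-1}$ is positive, integrable and $O(|x|^{-d-\alpha})$ at infinity.
\end{proposition}

We need decay of the derivatives of $Q$ for real $m$. For integer $m$, a sharper bound is proved in \cite{RR}.

\begin{lemma}\label{L:decay}
Let $\Gamma_1,\dots,\Gamma_j\in\{\partial_1,\dots,\partial_d,x\cdot\nabla\}$. Then $|\Gamma_1\cdots\Gamma_jQ|\lesssim Q$ if $\alpha<2$, and $|\Gamma_1\cdots\Gamma_jQ|\lesssim\langle x\rangle^jQ$ if $\alpha=2$.
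\end{lemma}

\begin{proof}
For $\alpha=2$, Harnack's inequality and interior elliptic estimates give $|\partial^\beta Q|\lesssim Q$ for all $\beta$.

Let $\alpha<2$, and let $\cY$ be the space with norm $\|g/Q\|_{L^\infty}$. By Proposition \ref{P:Q}, $(1+D^\alpha)^{-1}$ is bounded on $\cY$. Since $Q^{m-1}\to0$ at infinity, for each $C_0$ there are $R,C_1$ such that
\begin{equation}\label{absorb}
g\in\cY,\quad|(1+D^\alpha)g|\le C_0(Q^{m-1}|g|+Q)\quad\Longrightarrow\quad\|g\|_\cY\le C_1\Big(1+\sup_{|x|\le R}|g|\Big).
\end{equation}
Let $\Gamma$ be one of the vector fields, and let $T_s=e^{s\Gamma}$, $|s|\le1$, be the corresponding translation or dilation. Then $T_sQ\sim Q$ and $D^\alpha T_s=e^{as}T_sD^\alpha$, with $a=0$ or $a=\alpha$.

Assume the bound for at most $j$ fields, and let $g=\Gamma_1\cdots\Gamma_jQ$. If $j=0$, then $(1+D^\alpha)g=f(Q)$. If $j\ge1$, differentiating this equation gives $(1+D^\alpha)g=Q^{m-1}g+r$. Here $r$ is a linear combination of terms $g_1$ and $Q^m\prod_i(g_i/Q)$, where each $g_i$ is obtained from $Q$ by fewer than $j$ fields. Thus $r$, $\Gamma r$ and $\Gamma Q$ belong to $\cY$.

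In both cases $D^\alpha g\in\cY$ and
$$(1+D^\alpha)T_sg=T_s(1+D^\alpha)g+(e^{as}-1)T_sD^\alpha g .$$
By the mean value theorem, $g_s=(T_sg-g)/s\in\cY$ satisfies the hypothesis of \eqref{absorb} with $C_0$ independent of $s$. Since $g$ is smooth, $g_s$ is locally bounded uniformly in $s$. Letting $s\to0$ gives $\Gamma g\in\cY$.
\end{proof}

For $p=(c,y)\in(0,\infty)\times\R^{d-1}$ set
$$
Q_p(x)=Q_c(x_1,x'-y),\qquad L_p=D^\alpha+c-Q_p^{m-1},\qquad h_p=\partial_cQ_p+\frac{s_*}{\alpha c}Q_p .
$$
Thus $h_p$ is the translate by $(0,y)$ of $h_c=\frac1{\alpha c}(\frac d2Q_c+x\cdot\nabla Q_c)$. The functions $Q_p$ and $h_p$ are even in $x_1$. By Lemma \ref{L:decay}, $Q_p$, $f(Q_p)$ and $h_p$ are smooth functions of $p$ with values in every $W^{K,1}$. Moreover, $Q_p^{m-2}h_p$ is bounded and tends to zero at infinity.

From $L_p\partial_cQ_p=-Q_p$ and $L_pQ_p=-(m-1)f(Q_p)$ we get
\begin{equation}\label{Lh}
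(h_p,Q_p)=0,\qquad L_ph_p=-Q_p-\frac{(m-1)s_*}{\alpha c}f(Q_p).
\end{equation}
The function $\cA(c)=W_c[Q_c]$ satisfies
\begin{equation}\label{A}
\cA'(c)=M[Q_c]=c^{-2s_*/\alpha}M[Q].
\end{equation}
So $\cA''>0$ if $s_*<0$, $\cA$ is affine if $s_*=0$, and $\cA$ is concave if $s_*>0$.

The next lemma is a standard coercivity estimate in the manner of \cite{We}.

\begin{lemma}\label{L:coer}
For all $v\in X$,
$$\|v\|_X^2\lesssim(L_pv,v)+C(v,f(Q_p))^2+C\sum_j(v,\partial_jQ_p)^2.$$
\end{lemma}

\begin{proof}
By scaling and translation we may take $p=(1,0)$. Let $Z=\{v\in X:(v,f(Q))=0\}$. The decomposition $X=\R Q\oplus Z$ is orthogonal for the form of $L$, and $(LQ,Q)<0$. Since the Morse index is one, the form is nonnegative on $Z$. If it vanishes at $v\in Z$, the Cauchy--Schwarz inequality shows that $Lv$ annihilates $Z$. It also annihilates $Q$, so $v\in\ker L$. Hence the form is positive definite on $Z\cap(\ker L)^\perp$. It is coercive there because $v\mapsto\int Q^{m-1}v^2$ is weakly continuous on $X$. Projecting onto this subspace gives the claim.
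\end{proof}

The following lemma says that the parameters can be read off from the low frequencies of $Q_p$. Put $|p|_*=\min\{1,|p|\}$.

\begin{lemma}\label{L:Fourier}
Let $s_*\ge0$. For every $K$,
\begin{equation}\label{upper}
|\widehat Q_p|+|\widehat h_p|\lesssim\langle\xi\rangle^{-K},\qquad|\widehat h_p-\widehat h_{\tilde p}|\lesssim|p-\tilde p|_*\langle\xi\rangle^{-K}.
\end{equation}
There is $r_0\in(0,1]$ such that $\widehat Q_c\gtrsim1$ and $-\partial_c\widehat Q_c\gtrsim1$ on $\mathcal B=\{|\xi_1|\le r_0,\ |\xi'|\le r_0\}$, and
\begin{equation}\label{lower}
\int_{|\xi'|\le r_0}|\widehat Q_p-\widehat Q_{\tilde p}|^2\,d\xi'\gtrsim|p-\tilde p|_*^2\qquad\text{for }|\xi_1|\le r_0 .
\end{equation}
\end{lemma}

\begin{proof}
The bounds \eqref{upper} follow from Lemma \ref{L:decay}. The function $\widehat Q_c$ is real, and $\widehat Q_c(0)=c^{\frac1{m-1}-\frac d\alpha}\int Q$. The exponent is negative, so continuity gives the bounds on $\mathcal B$. Finally,
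$$|\widehat Q_p-\widehat Q_{\tilde p}|^2=(\widehat Q_c-\widehat Q_{\tilde c})^2+\widehat Q_c\widehat Q_{\tilde c}\,|1-e^{i(y-\tilde y)\cdot\xi'}|^2,$$
and $\int_{|\xi'|\le r_0}|1-e^{iy\cdot\xi'}|^2d\xi'\sim|y|_*^2$.
\end{proof}

\section{Orbital stability}\label{S:stab}

\subsection{Decomposition of $u$ and modulation theory}
For a compact interval $J\subset(0,\infty)$, possibly a point, let $\Sigma_J=\{Q_c(\cdot-a):c\in J,\ a\in\R^d\}$.

\begin{proposition}\label{P:mod}
There is $\omega_J>0$ with the following property. Let $u$ be a solution such that $\dist_Y(u(t),\Sigma_J)\le\omega_J$ on an interval $I$. Then there are $C^1$ functions $p=(c,y)$ and $z$ on $I$ such that $\epsilon(t,x)=u(t,x_1+z(t),x')-Q_{p(t)}(x)$ satisfies
\begin{equation}\label{orth}
(\epsilon,f(Q_p))=(\epsilon,\partial_jQ_p)=0\quad(1\le j\le d),\qquad\|\epsilon\|_Y+\dist(c,J)\lesssim\dist_Y(u,\Sigma_J).
\end{equation}
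With $N=f(Q_p+\epsilon)-f(Q_p)-Q_p^{m-1}\epsilon$, the equation becomes
\begin{equation}\label{eq}
\partial_t(Q_p+\epsilon)=\partial_1G,\qquad G=L_p\epsilon-N+(\dot z-c)(Q_p+\epsilon).
\end{equation}
Moreover,
\begin{gather}
\|N\|_{X^*}\lesssim\|\epsilon\|_Y^{\bar m},\qquad|\dot p|+|\dot z-c|\lesssim\|\epsilon\|_Y,\qquad\|G\|_{X^*}\lesssim\|\epsilon\|_X,\label{bounds}\\
|\dot z-c|\lesssim|(\epsilon,L_p\partial_1^2Q_p)|+\|\epsilon\|_Y^{\bar m},\label{zdot}\\
\tfrac12(L_p\epsilon,\epsilon)\le W_c[u_0]-\cA(c)+C\|\epsilon\|_Y^{\bar m+1},\qquad\|\epsilon\|_X^2\lesssim W_c[u_0]-\cA(c).\label{energy}
\end{gather}
\end{proposition}

\begin{proof}
At $\epsilon=0$, the Jacobian of the orthogonality conditions with respect to $(c,z,y)$ is diagonal, by parity. Up to sign, its entries are $\|\partial_jQ_c\|^2$ and $\partial_c\int F(Q_c)$. The last is nonzero because $\int F(Q_c)=c^{\frac{m+1}{m-1}-\frac d\alpha}\int F(Q)$ and $m<m_*$. The implicit function theorem gives \eqref{orth}. The parameters are $C^1$ since $u\in C^1(I;H^{-3})$ and the conditions involve only $H^\infty$ test functions. Equation \eqref{eq} follows from \eqref{fKdV} and the equation of $Q_p$.

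Treating separately $|\epsilon|\le Q_p/2$ and $|\epsilon|>Q_p/2$, we find
\begin{equation}\label{N}
|N|\lesssim Q_p^{m-2}\epsilon^2+\mathbf 1_{m>2}|\epsilon|^m,\qquad\text{and also}\quad|N|\lesssim|\epsilon|^m\ \text{ if }m\le2 .
\end{equation}
This gives the bound on $\|N\|_{X^*}$, because $L^{(m+1)/m}\subset X^*$, and $L^{3/2}\subset X^*$ when $m>2$. For $\phi=f(Q_p)$ or $\partial_jQ_p$, differentiating $(\epsilon,\phi)=0$ yields
$$
(\partial_tQ_p,\phi)+(\dot z-c)(Q_p+\epsilon,\partial_1\phi)-(\epsilon,\partial_t\phi)=-(\epsilon,L_p\partial_1\phi)+(N,\partial_1\phi).
$$
This is a linear system for $(\dot p,\dot z-c)$ whose matrix is a small perturbation of the Jacobian above. It gives \eqref{bounds}, and the choice $\phi=\partial_1Q_p$ gives \eqref{zdot}.

Finally, $W_c[u(t)]=\cA(c)+\frac12(L_p\epsilon,\epsilon)+O(\|\epsilon\|_Y^{\bar m+1})$, and $W_c[u(t)]\le W_c[u_0]$. Lemma \ref{L:coer} now gives \eqref{energy}, after decreasing $\omega_J$.
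\end{proof}

\subsection{Proof of Theorem \ref{T:main}(a)}
Take $J=\{1\}$. As long as Proposition \ref{P:mod} applies, we have
\begin{equation}\label{expand}
\begin{split}
W_c[u_0]-\cA(c)={}&W[u_0]-W[Q]+(c-1)(M[u_0]-M[Q])\\
&-\big(\cA(c)-\cA(1)-(c-1)\cA'(1)\big).
\end{split}
\end{equation}
The last bracket is $\gtrsim(c-1)^2$, because $\cA''>0$. Also $|W[u_0]-W[Q]|\lesssim\|u_0-Q\|_X^2$ and $|M[u_0]-M[Q]|\lesssim\|u_0-Q\|_X$. Hence \eqref{energy} gives
$$\|\epsilon\|_X+|c-1|\lesssim\|u_0-Q\|_X .$$
If $\omega$ is small, this implies $\dist_Y(u(t),\Sigma_J)\le\omega_J/2$. By continuity in $Y$, the estimate holds on the whole lifespan. The solution is bounded in $X$ and maximal, hence global.\qed

\section{Instability: a virial-type estimate}\label{S:virial}

In this section $m\ge1+\frac{2\alpha}d$, and $u$ is decomposed as in Proposition \ref{P:mod}. Put
$$b=M[u_0]-M[Q_c]=(\epsilon,Q_p)+\tfrac12\|\epsilon\|^2 .$$
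By \eqref{Lh} and \eqref{orth},
\begin{equation}\label{Gh}
(G,h_p)=-b+\tfrac12\|\epsilon\|^2-(N,h_p)+(\dot z-c)(\epsilon,h_p)=-b+O(\|\epsilon\|_X^2).
\end{equation}
The last step uses \eqref{bounds}, \eqref{N} and the boundedness of $Q_p^{m-2}h_p$. We now estimate time averages of $(G,h_p)$.

For $0<\mu\le1$, define Fourier multipliers on $\R_t\times\R^d_x$ by
$$\cR=(\mu^2-\partial_t^2-\partial_1^2)^{-1},\qquad\cP=(1-\mu^2\cR)^{1/2}.$$
If $\lambda$ is the variable dual to $t$, the symbol of $\cP^2$ is $(\lambda^2+\xi_1^2)/(\mu^2+\lambda^2+\xi_1^2)\le1$. In this section and the next, norms of expressions containing a cutoff $\chi(t)$ include the time variable.

\begin{proposition}\label{P:virial}
Let $\chi\in C_c^\infty(\operatorname{int}I)$ be real and $0<\mu\le1$. Then, with constants independent of $\chi$ and $\mu$,
\begin{equation}\label{virial}
\begin{split}
\Big|\int\chi^2(G,h_p)\,dt-\int\big(\chi G,\mu^2\cR(\chi h_p)\big)dt\Big|
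\lesssim{}&\|\cP(\chi\epsilon)\|^2+\|\cP(\chi G)\|_{L^2X^*}^2+\mu^{-1}\|\chi'\|^2\\
&+\mu^{-2}\|\chi'\epsilon\|^2+\mu^{-1/2}\|\chi\|\,\|\chi'\epsilon\|,
\end{split}
\end{equation}
and
\begin{equation}\label{Rh}
\|\cR^{1/2}(\chi h_p)\|_{L^2X}\lesssim\mu^{-1/2}\|\chi\| .
\end{equation}
\end{proposition}

\begin{proof}
Let $H=\chi h_p$ and $\kappa=(\mu^2+\xi_1^2)^{1/2}$. The symbol of $\cR$ is at most $\kappa^{-2}$, and
\begin{equation}\label{kappa}
\int\kappa^{-2}\langle\xi\rangle^{-K}d\xi\lesssim\mu^{-1}\qquad\text{for large }K .
\end{equation}
Together with \eqref{upper}, this proves \eqref{Rh}.

\smallskip
\emph{Step 1: the test function.} Let $\Phi=-\partial_1\cR H$. This is the minimizer of $\|\partial_1\Phi-H\|^2+\|\partial_t\Phi\|^2+\mu^2\|\Phi\|^2$. It belongs to $H^1(\R_t;H^K)$ for all $K$, it is odd in $x_1$, and
$$H-\mu^2\cR H=\partial_1\Phi-\partial_t^2\cR H .$$
Test \eqref{eq} against $\chi\Phi$. Since $Q_p$ is even in $x_1$, it drops out:
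$$
\int(\chi G,\partial_1\Phi)\,dt=\int\big(Q_p+\epsilon,\partial_t(\chi\Phi)\big)dt=\int(\chi\epsilon,\partial_t\Phi)\,dt+\int(\chi'\epsilon,\Phi)\,dt .
$$
The symbols of $\partial_t^2\cR$ and $\partial_t\partial_1\cR$ are bounded in modulus by that of $\cP\,\partial_t\cR^{1/2}$. Also $\|\Phi\|\le\|\cR^{1/2}H\|$. By Plancherel's theorem and \eqref{Rh}, the left side of \eqref{virial} is at most
\begin{equation}\label{step1}
\big(\|\cP(\chi G)\|_{L^2X^*}+\|\cP(\chi\epsilon)\|\big)A+C\mu^{-1/2}\|\chi\|\,\|\chi'\epsilon\|,\qquad A=\|\partial_t\cR^{1/2}H\|_{L^2X}.
\end{equation}

\emph{Step 2: comparison of $h_p$ with $Q_p$.} For a scalar function $g\in L^2(\R_t)$, Plancherel's theorem gives
\begin{equation}\label{Gagl}
\big\|\partial_t(\kappa^2-\partial_t^2)^{-1/2}g\big\|^2=\frac14\iint\kappa e^{-\kappa|t-s|}|g(t)-g(s)|^2\,dt\,ds\le\kappa^{-2}\|g'\|^2 .
\end{equation}
Extend $p$ by constants outside a compact subinterval of $I$ that contains the support of $\chi$. For each $\xi$, we apply \eqref{Gagl} to $\chi\widehat h_p$ and to $\chi\widehat Q_p$. We split the differences as
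$$
\chi(t)\widehat h_{p(t)}-\chi(s)\widehat h_{p(s)}=\chi(t)\big(\widehat h_{p(t)}-\widehat h_{p(s)}\big)+(\chi(t)-\chi(s))\widehat h_{p(s)},
$$
and likewise for $Q_p$. By \eqref{upper}, \eqref{Gagl} and \eqref{kappa}, the second term contributes $O(\mu^{-1}\|\chi'\|^2)$ in both cases.

Since $\kappa$ increases with $|\xi_1|$, we have
$$
\int_\R\langle\xi_1\rangle^{-3}\kappa e^{-\kappa r}d\xi_1\lesssim\int_{|\xi_1|\le r_0}\kappa e^{-\kappa r}d\xi_1=:\Theta(r),
$$
uniformly in $r\ge0$ and $0<\mu\le1$. Using first \eqref{upper} and then \eqref{lower}, we obtain
\begin{equation}\label{step2}
\begin{split}
A^2&\lesssim\iint\chi(t)^2\,|p(t)-p(s)|_*^2\,\Theta(|t-s|)\,dt\,ds+\mu^{-1}\|\chi'\|^2\\
&\lesssim\big\|\mathbf 1_{\mathcal B}(D)\,\partial_t\cR^{1/2}(\chi Q_p)\big\|^2+\mu^{-1}\|\chi'\|^2 ,
\end{split}
\end{equation}
where $\mathbf 1_{\mathcal B}(D)$ is the projection onto spatial frequencies in $\mathcal B$.

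\smallskip
\emph{Step 3: the trace bound.} By \eqref{eq},
$$\partial_t(\chi Q_p)=-\partial_t(\chi\epsilon)+\partial_1(\chi G)+\chi'Q_p+\chi'\epsilon .$$
Apply $\mathbf 1_{\mathcal B}(D)\cR^{1/2}$. The symbols of $\partial_t\cR^{1/2}$ and $\partial_1\cR^{1/2}$ are bounded by that of $\cP$. We use \eqref{kappa} for $\chi'Q_p$, and $\cR^{1/2}\le\mu^{-1}$ for $\chi'\epsilon$. With \eqref{step2}, this gives
$$A\lesssim\|\cP(\chi\epsilon)\|+\|\cP(\chi G)\|_{L^2X^*}+\mu^{-1/2}\|\chi'\|+\mu^{-1}\|\chi'\epsilon\| .$$
Inserting this into \eqref{step1} proves \eqref{virial}.
\end{proof}

\section{$H^{\frac\alpha2}$-instability}\label{S:inst}

\begin{proof}[Proof of Theorem \ref{T:main}(b)]
Let $u(t)\in U_\omega$ on $[0,T]$, with $\omega$ small. Proposition \ref{P:mod} applies with $J=\{1\}$, and $|c-1|+\|\epsilon\|+|b|\lesssim\omega$. All implicit constants below are independent of $\omega$.

By \eqref{A}, $\cA$ is concave, so $\cA(1)-\cA(c)\le-(c-1)M[Q_c]$. Therefore
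$$W_c[u_0]-\cA(c)=-\nu+(c-1)M[u_0]+\cA(1)-\cA(c)\le-\nu+(c-1)b .$$
Then \eqref{energy} gives
\begin{equation}\label{key}
\nu+\|\epsilon\|_X^2\lesssim(c-1)b\lesssim\omega|b| .
\end{equation}
In particular $\nu\le1$ and $|b|\gtrsim\nu$. Since $b$ is continuous, it has constant sign.

Apply Proposition \ref{P:virial} with $\mu=\nu$ and $\chi(t)=\chi_0(t/T)$, where $\chi_0\in C_c^\infty(0,1)$ is fixed and nonzero. Since $\mu^2\cR\le\mu\cR^{1/2}$, the bounds \eqref{bounds} and \eqref{Rh} give
$$\Big|\int\big(\chi G,\mu^2\cR(\chi h_p)\big)dt\Big|\lesssim\|\chi\epsilon\|_{L^2X}\,\mu^{1/2}\|\chi\| .$$
We combine this with \eqref{Gh}, \eqref{virial}, $\cP\le1$ and Young's inequality:
$$\int\chi^2|b|\,dt\lesssim\int\chi^2\big(\|\epsilon\|_X^2+\nu\big)dt+\nu^{-2}\|\chi'\|^2 .$$
By \eqref{key}, the first term on the right is absorbed if $\omega$ is small. Hence
$$\nu T\lesssim\int\chi^2|b|\,dt\lesssim\nu^{-2}T^{-1},$$
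that is, $T\lesssim\nu^{-3/2}$. A maximal solution that never left $U_\omega$ would be bounded in $X$, hence global, which contradicts this bound.
\end{proof}

\section{Concentration in the $L^2$-critical case}\label{S:law}

We prove Theorem \ref{T:law}. Now $s_*=0$, so $h_p=\partial_cQ_p$ and $\cA$ is affine. We write $\delta=\delta_n$. On the scale $1/\delta$ the soliton leaves behind a long tail, which is the one described by the non-localized profiles in \cite{MMR,CLY}. We identify this tail as a weak limit and show that it carries all of the available action.

Let $J=c_\iota([0,\tau_1])$. Let $T_n$ be the supremum of the times $T\le\tau_1/\delta$ such that $u_n$ is defined on $[0,T]$ and satisfies $\dist_Y(u_n,\Sigma_J)\le\omega_J$ there. Denote by $p_n=(c_n,y_n)$, $z_n$, $\epsilon_n$, $N_n$, $G_n$ the objects of Proposition \ref{P:mod}. Then $p_n(0)\to(1,0)$.

Since $W[u_n(0)]-W[Q]=o(\delta)$, formulas \eqref{energy} and \eqref{expand} give, uniformly in time,
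\begin{equation}\label{apriori}
\|\epsilon_n\|_X^2\lesssim\delta,\qquad\tfrac12(L_{p_n}\epsilon_n,\epsilon_n)\le\iota\delta(c_n-1)+o(\delta).
\end{equation}
In particular $\|\epsilon_n(0)\|_X^2=o(\delta)$. By maximality, $u_n$ is defined beyond $T_n$. From now on all objects are regarded as functions of $\tau=\delta t$. It suffices to prove that
\begin{equation}\label{goal}
\sup_{0\le\tau\le\delta T_n}|c_n(\tau)-c_\iota(\tau)|\to0 .
\end{equation}
Indeed, \eqref{goal} and \eqref{apriori} show that $\dist_Y(u_n,\Sigma_J)\to0$ at time $T_n$. By continuity, $T_n=\tau_1/\delta$ for large $n$, and the convergence in the theorem follows. The last assertion of the theorem then follows from $\|D^{\frac\alpha2}Q_c\|^2=c\|D^{\frac\alpha2}Q\|^2$, since $c_1(\tau)\to\infty$ as $\tau\to\tau_*$.

To prove \eqref{goal} we may pass to subsequences. So assume that $\delta T_n\to\bar\tau$.

\subsection{Compactness}
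Let $(\cU g)(\zeta,x')=\delta^{-1}g(\zeta/\delta,x')$, and let $\eta$ be dual to $\zeta$. Then
$$\widehat{\cU g}(\eta,\xi')=\widehat g(\delta\eta,\xi'),\qquad(\cU g,\cU\tilde g)=\delta^{-1}(g,\tilde g).$$
Put $w_n=\cU\epsilon_n$ and $q_n=\cU G_n$. By \eqref{apriori} and \eqref{bounds}, $w_n$ is bounded in $\mathcal H=L^2_\zeta H^{\alpha/2}_{x'}$, and $\langle(\delta\eta,\xi')\rangle^{-\alpha/2}\widehat q_n$ is bounded in $L^2$, uniformly in $\tau$. Equation \eqref{eq} reads
\begin{equation}\label{sloweq}
\partial_\tau\big(\widehat Q_{p_n}(\delta\eta,\xi')+\widehat w_n\big)=i\eta\,\widehat q_n .
\end{equation}
Integrate this from $\tau$ to $\tau'$, and take the $L^2$ norm over $\{|\eta|\le r_0/\ell,\ |\xi'|\le r_0\}$ with $\ell=|\tau-\tau'|+\delta$. By \eqref{lower},
$$|p_n(\tau)-p_n(\tau')|_*\lesssim(|\tau-\tau'|+\delta)^{1/2}.$$
Extend $p_n$ by a constant for $\tau>\delta T_n$. Along a subsequence, $p_n$ converges uniformly to a continuous function $p=(c,y)$ with $p(0)=(1,0)$. It remains to show that $c=c_\iota$ on $[0,\bar\tau)$, and we may assume $\bar\tau>0$.

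The bracket in \eqref{sloweq} is uniformly Lipschitz in $\tau$ with values in $L^2_{loc}$. So along a further subsequence, $w_n(\tau)\rightharpoonup w(\tau)$ in $\mathcal H$ for every $\tau<\bar\tau$, and $w(0)=0$.

We will use the following observation several times. Suppose that $\|g_n\|\lesssim\delta^{1/2}$ and that $\widehat g_n$ is supported in $|\xi_1|\le\delta^{1/2}$. Bernstein's inequality gives $\|g_n\|_{L^\infty_{x_1}L^2_{x'}}=o(\delta^{1/2})$. Hence
\begin{equation}\label{spread}
\|Vg_n\|+|(g_n,\phi)|=o(\delta^{1/2})
\end{equation}
for $\phi\in L^2$ and for bounded $V$ tending to zero at infinity. This remains true for convergent sequences of such $V$ and $\phi$.

By \eqref{eq} and \eqref{bounds},
\begin{equation}\label{Gn}
G_n=(c_n+D^\alpha)\epsilon_n-Q_{p_n}^{m-1}\epsilon_n+(\dot z_n-c_n)Q_{p_n}+o_{X^*}(\delta^{1/2}),
\end{equation}
where $\dot z_n$ is still the derivative in $t$. Test this against $\cU^{-1}\phi$, with $\widehat\phi\in C_c^\infty$, and use \eqref{spread}. We find that $\widehat q_n(\tau)\rightharpoonup\widehat q(\tau)$ in $L^2_{loc}$, where $q=(c+D_\perp^\alpha)w$. The limit of \eqref{sloweq} is therefore
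\begin{equation}\label{limiteq}
\partial_\tau(a+\widehat w)=i\eta\,(c+|\xi'|^\alpha)\,\widehat w,\qquad a(\tau,\xi')=\widehat Q_{p(\tau)}(0,\xi').
\end{equation}

\subsection{The tail}
Let $\Omega(\tau,\xi')=\int_0^\tau(c(s)+|\xi'|^\alpha)\,ds$. Solving \eqref{limiteq} gives
$$\widehat w(\tau,\eta,\xi')=-e^{i\eta\Omega(\tau)}\int_0^\tau e^{-i\eta\Omega(s)}\,da(s),$$
where the Stieltjes integral is defined by integration by parts. For fixed $\xi'$, this integral is the Fourier transform of the derivative of $a\circ\Omega^{-1}$, extended by constants outside $[0,\Omega(\tau)]$. Since $w(\tau)\in L^2$, it follows that $a(\cdot,\xi')\in H^1(0,\tau)$ for a.e.\ $\xi'$.

Now $a=\widehat Q_c(0,\xi')e^{-iy\cdot\xi'}$. For $|\xi'|\le r_0$, Lemma \ref{L:Fourier} shows that $c$ is a $C^1$ function of $|a|$, so $c\in H^1(0,\tau)$. Using $d-1$ linearly independent values of $\xi'$ and the continuity of $y$, we also get $y\in H^1(0,\tau)$. From here on, a dot on $c$, $y$ and the other limiting objects denotes $d/d\tau$. Set
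$$\Pi=\partial_\tau\bar Q_p=\dot c\,\bar h_p-\dot y\cdot\nabla_{x'}\bar Q_p .$$
The two terms on the right are orthogonal in $L^2(\R^{d-1})$, by parity about $y$.

Let a tilde denote the Fourier transform in $x'$ alone. Inverting the transform in $\eta$, we find
\begin{equation}\label{tail}
\widetilde w\big(\tau,\Omega(s)-\Omega(\tau),\xi'\big)=-\frac{\widetilde\Pi(s,\xi')}{c(s)+|\xi'|^\alpha}\qquad(0<s<\tau),
\end{equation}
and $\widetilde w(\tau,\zeta,\xi')=0$ for $\zeta\notin[-\Omega(\tau),0]$. We draw two consequences. First, by Plancherel's theorem and a change of variables,
\begin{equation}\label{flux}
\frac d{d\tau}\|w\|^2=\big((c+D_\perp^\alpha)^{-1}\Pi,\Pi\big),\qquad\frac d{d\tau}\big((c+D_\perp^\alpha)w,w\big)=\|\Pi\|^2+\dot c\,\|w\|^2 .
\end{equation}
Second, on the support of $\widetilde w$ we have $\widetilde q(\tau,\zeta,\xi')=-\frac{\partial s}{\partial\tau}\widetilde\Pi(s,\xi')$, where $s=\Omega^{-1}(\Omega(\tau)+\zeta)$. Here $\partial s/\partial\tau\sim1$. As $\zeta\to0^-$, we have $s\to\tau$ and $\partial s/\partial\tau\to1$ uniformly. So on compact subintervals of $(0,\bar\tau)$, the function $q(\cdot,\zeta,\cdot)$ is bounded in $L^2_{\tau,x'}$ uniformly in $\zeta$, and
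\begin{equation}\label{trace}
q=0\ \text{ for }\zeta>0,\qquad q(\cdot,\zeta,\cdot)\to-\Pi\ \text{ in }L^2_{\tau,x'}\text{ as }\zeta\to0^- .
\end{equation}

\subsection{The defect}
Define the absolutely continuous functions
$$\rho=\iota(c-1)-\tfrac12\big((c+D_\perp^\alpha)w,w\big),\qquad B=\iota-\tfrac12\|w\|^2 .$$
Let $P_n$ be the projection onto $|\eta|\le\delta^{-1/2}$, and put
$$g_n=\cU^{-1}P_nw,\qquad r_n=\epsilon_n-g_n,\qquad e_n=\delta^{-1}\|r_n\|_X^2 .$$
The functions $e_n$ are uniformly bounded, and \eqref{spread} applies to $g_n$. The limits in this subsection hold for each $\tau<\bar\tau$, with uniform bounds. They can thus be integrated in $\tau$, by dominated convergence or Fatou's lemma.

On the support of $\widehat g_n$ we have $|\xi|^\alpha-|\xi'|^\alpha=o(1)\langle\xi'\rangle^\alpha$. By \eqref{spread} and weak convergence, both $\delta^{-1}(L_{p_n}\epsilon_n,g_n)$ and $\delta^{-1}(L_{p_n}g_n,g_n)$ tend to $((c+D_\perp^\alpha)w,w)$. Hence \eqref{apriori} gives
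$$\limsup_n\frac1{2\delta}(L_{p_n}r_n,r_n)\le\rho .$$
By \eqref{spread}, $r_n$ satisfies the orthogonality conditions in \eqref{orth} up to $o(\delta^{1/2})$. Lemma \ref{L:coer} then yields
\begin{equation}\label{defect}
0\le\limsup_ne_n(\tau)\lesssim\rho(\tau).
\end{equation}

Next, \eqref{zdot} and \eqref{spread} give $|\dot z_n-c_n|+|(\epsilon_n,h_{p_n})|\lesssim\|r_n\|+o(\delta^{1/2})$. So \eqref{Gn} implies
\begin{equation}\label{Gsplit}
\|G_n-(c+D_\perp^\alpha)g_n\|_{X^*}\lesssim\|r_n\|_X+o(\delta^{1/2}).
\end{equation}
By \eqref{N}, and by \eqref{spread} with $V^2=Q_{p_n}^{m-2}|h_{p_n}|$, we have $|(N_n,h_{p_n})|\lesssim\|r_n\|^2+o(\delta)$. By weak convergence, $\|\epsilon_n\|^2=\delta\|w\|^2+\|r_n\|^2+o(\delta)$. Since $b=\iota\delta$, the first equality in \eqref{Gh} becomes
\begin{equation}\label{Ghlimit}
\delta^{-1}(G_n,h_{p_n})=-B+O(e_n)+o(1).
\end{equation}

\subsection{The virial estimate in the limit}
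We claim that
\begin{equation}\label{speed}
\big|B-\tfrac12\|\bar h_c\|^2\dot c\big|\lesssim\rho\qquad\text{a.e.\ on }(0,\bar\tau).
\end{equation}
Fix $\chi_0\in C_c^\infty(0,\bar\tau)$ and $0<\ell<1$. Apply \eqref{virial} with $\chi(t)=\chi_0(\delta t)$ and $\mu=\delta/\ell$. We let first $n\to\infty$ and then $\ell\to0$. The change of variables $\tau=\delta t$, combined with $\cU$, preserves space-time scalar products. It turns $\mu^2\cR$ into
$$\cK_\ell=(1-\ell^2\partial_\tau^2-\ell^2\partial_\zeta^2)^{-1}.$$

\emph{The right side of \eqref{virial}.} The three terms containing $\chi'$ are $O(\ell)$, $O(\ell^2)$ and $O(\ell^{1/2})$, uniformly in $n$. By \eqref{defect} and \eqref{Gsplit}, the upper limit of the other two terms is bounded by a constant times
$$
\int\chi_0^2\rho\,d\tau+\big\|(1-\cK_\ell)^{1/2}(\chi_0w)\big\|^2_{L^2_{\tau,\zeta,x'}}+\big\|(1-\cK_\ell)^{1/2}(\chi_0q)\big\|_{L^2_{\tau,\zeta}H^{-\alpha/2}_{x'}}^2 .
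$$
The last two terms tend to zero as $\ell\to0$, by dominated convergence.

\emph{The left side of \eqref{virial}.} By \eqref{Ghlimit} and \eqref{defect}, every limit point of the first integral equals
$$-\int\chi_0^2B\,d\tau+O\Big(\int\chi_0^2\rho\,d\tau\Big).$$
The second integral is $\int(\chi_0q_n,\cK_\ell(\chi_0\,\cU h_{p_n}))\,d\tau$. The function $\widehat{\cU h_{p_n}}=\widehat h_{p_n}(\delta\eta,\xi')$ converges pointwise to $\widehat h_p(0,\xi')$, and it obeys \eqref{upper}. The symbol of $\cK_\ell$ is at most $(1+\ell^2\eta^2)^{-1}$. So the second factor, multiplied on the Fourier side by $\langle(\delta\eta,\xi')\rangle^{\alpha/2}$, converges strongly in $L^2$. The first factor, divided by the same weight, converges weakly. The integral therefore tends to
$$
\iint k_\ell(s,\zeta)\left[\int\big((\chi_0q)(\tau+s,\zeta,\cdot),(\chi_0\bar h_p)(\tau)\big)_{L^2(\R^{d-1})}\,d\tau\right]ds\,d\zeta ,
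$$
where $k_\ell$ is the kernel of $\cK_\ell$. This kernel is a positive radial approximate identity on $\R^2$, so half of its mass lies in $\zeta<0$. The bracket is bounded. By \eqref{trace}, as $\ell\to0$ the expression tends to
$$-\frac12\int\chi_0^2(\Pi,\bar h_p)\,d\tau=-\frac12\int\chi_0^2\|\bar h_c\|^2\dot c\,d\tau .$$

Altogether,
$$\Big|\int\chi_0^2\big(B-\tfrac12\|\bar h_c\|^2\dot c\big)d\tau\Big|\lesssim\int\chi_0^2\rho\,d\tau,$$
with a constant independent of $\chi_0$. Lebesgue's differentiation theorem gives \eqref{speed}.

\subsection{End of the proof of Theorem \ref{T:law}}
By \eqref{flux} and \eqref{speed},
$$
\dot\rho=\dot c\big(B-\tfrac12\|\bar h_c\|^2\dot c\big)-\tfrac12\|\dot y\cdot\nabla_{x'}\bar Q_c\|^2\le C|\dot c|\rho-\tfrac12\|\dot y\cdot\nabla_{x'}\bar Q_c\|^2 .
$$
We have $\rho\ge0$, $\rho(0)=0$, and $\dot c$ is locally integrable on $[0,\bar\tau)$. Gronwall's lemma gives $\rho\equiv0$. Hence $\dot y=0$ and $B=\frac12\|\bar h_c\|^2\dot c$.

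By scaling,
$$\|\bar h_c\|^2=c^{-2-1/\alpha}\|\bar h\|^2,\qquad\big((c+D_\perp^\alpha)^{-1}\bar h_c,\bar h_c\big)=\frac\theta c\,\|\bar h_c\|^2 .$$
The first identity in \eqref{flux} now reads $\dot B=-\theta B\dot c/c$. Since $B(0)=\iota$, we get $B=\iota c^{-\theta}$. Therefore
$$\dot c=\frac{2\iota}{\|\bar h\|^2}\,c^{1+k},\qquad c(0)=1,$$
whose solution is $c_\iota$. This proves \eqref{goal}, and with it the theorem.\qed

\section*{Appendix}

\begin{proof}[Proof of Proposition \ref{P:exist}]
Let $S_j$ be convolution with $\varphi_j=j^d\varphi(j\,\cdot)$, where $\varphi\in C_c^\infty$ is even, nonnegative and of integral one. Consider
$$\partial_tu_j=\partial_1\big(D^\alpha u_j-S_jf(v_j)\big),\qquad v_j=S_ju_j,\qquad u_j(0)=S_ju_0 .$$
The nonlinear term is Lipschitz on bounded sets from $L^2$ to every $H^s$. The equation conserves $M[u_j]$ and $\frac12\|D^{\frac\alpha2}u_j\|^2-\int F(v_j)$. So it has a global solution with values in $H^\infty$.

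Let $\|u_0\|_X\le K$. As long as $\|u_j\|_X\le K+1$, the derivative $\partial_tu_j$ is bounded in $H^{-1-\frac\alpha2}$. By interpolation, $\|u_j(t)-u_j(s)\|_Y\le C_K|t-s|^\vartheta$ for some $\vartheta>0$. The conservation laws then give $\|u_j(t)\|_X^2\le K^2+C_Kt^\vartheta$. Hence these bounds hold on an interval $[0,T(K)]$ that does not depend on $j$.

Next we show that no mass escapes to infinity. Let $\phi_R=\phi(\cdot/R)$, $R\ge1$, where $\phi\in C_c^\infty$ satisfies $0\le\phi\le1$ and equals $1$ near the origin. Then
\begin{align*}
\frac12\frac d{dt}\int\phi_Ru_j^2={}&\frac12\big(u_j,[\phi_R,\partial_1D^\alpha]u_j\big)+\int\partial_1\phi_R\,\big(v_jf(v_j)-F(v_j)\big)\\
&+\big(\partial_1[S_j,\phi_R]u_j,f(v_j)\big).
\end{align*}
The first term is $O(R^{-1}\|u_j\|_X^2)$, by Plancherel's theorem and the inequality
$$\big|\xi_1|\xi|^\alpha-\tilde\xi_1|\tilde\xi|^\alpha\big|\lesssim|\xi-\tilde\xi|\,\langle\xi-\tilde\xi\rangle^{\frac\alpha2}\langle\xi\rangle^{\frac\alpha2}\langle\tilde\xi\rangle^{\frac\alpha2}.$$
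The operator $\partial_1[S_j,\phi_R]$ has kernel
$$\partial_1\varphi_j(x-\tilde x)\big(\phi_R(\tilde x)-\phi_R(x)\big)-\varphi_j(x-\tilde x)\,\partial_1\phi_R(x),$$
so its norm on $L^{m+1}$ is $O(R^{-1})$ uniformly in $j$. Thus all three terms are $O(C_K/R)$. By conservation of mass, $\int(1-\phi_R)u_j^2\to0$ as $R\to\infty$, uniformly in $j$ and $t\le T(K)$.

By the theorems of Rellich and Arzel\`a--Ascoli, a subsequence converges in $C([0,T(K)];L^2)$, and hence in $C([0,T(K)];Y)$. The limit solves \eqref{fKdV} and conserves mass. It satisfies the energy inequality by weak lower semicontinuity.

We now restart from the final time and iterate. The mass identity and the energy inequality relative to $t=0$ persist. If the total time is finite, the $X$ norms at the restart times are unbounded, since each step has a length depending only on a bound for that norm. The resulting solution is therefore maximal.
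\end{proof}

\end{document}
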